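# Effects of Further-Neighbor Couplings on Phonon Heat Conduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Fermi-Pasta-Ulam-β chain with next-nearest-neighbor coupling $\gamma$ have suggested that the exponent in $\kappa\sim L^\alpha$ varies with $\gamma$ and dips to $0.24$ at $\gamma=1/4$. We determine $\alpha$ rigorously for the linearized phonon Boltzmann equation of this chain, over the whole stable range $\gamma\ge-1/16$. For $\gamma>-1/16$ it equals $2/5$, with an explicit amplitude that is analytic at $\gamma=1/4$. At the endpoint it equals $1/2$. A continuously varying exponent does arise when the couplings decay as $n^{-s}$: then $\alpha=(2s-8)/(3s-10)$ for $4<s<5$, and the Green-Kubo conductivity is finite for $3<s<4$.

---

A central question about momentum conserving chains is how far the exponent in $\kappa\sim L^\alpha$ depends on the interactions [1]. For the nearest-neighbor Fermi-Pasta-Ulam-β (FPU-β) chain, fluctuating hydrodynamics predicts $\alpha=1/2$ at the largest scales [2]. Kinetic theory, which describes weak anharmonicity, gives $2/5$. Pereverzev [3] obtained that value from a phonon damping rate $|k|^{5/3}$, and the same golden-rule rate appears in other systems with cubic dispersion [4]. Lukkarinen and Spohn [5] proved the corresponding $t^{-3/5}$ decay of the current correlation for the full linearized collision operator. Mellet and Merino-Aceituno [6] derived the associated fractional heat equation. Both proofs rest on an explicit solution of the resonance condition that is special to nearest-neighbor coupling.

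Beyond nearest neighbors the evidence is mostly numerical. Xiong, Wang, Zhang and Zhao [7] added a next-nearest-neighbor (NNN) coupling of relative strength $\gamma\in[0,1]$. At temperature $T=2.5$ they fitted exponents between $0.24$ and $0.35$, with the minimum near $\gamma=1/4$, and attributed the variation to discrete breathers. Power-law couplings have also been simulated extensively [8]. Continuously varying exponents have been derived for long-range harmonic chains with added noise, in the regime where the sound speed is infinite [9].

In this Letter we solve the kinetic problem for a class of anharmonic chains that contains the model of Ref. [7]. We use neither a relaxation time approximation nor a formula for the resonances. All results are theorems about the linearized Boltzmann equation, which we take as the starting point, as in Refs. [5,6].

The Hamiltonian is

$$H=\sum_i\Big\{\frac{p_i^2}{2}+\sum_{n\ge1}\Big[\frac{a_n}{2}(q_{i+n}-q_i)^2+\frac{b_n}{4}(q_{i+n}-q_i)^4\Big]\Big\}.\tag{1}$$

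The NNN chain has $a_1=b_1=1$, $a_2=b_2=\gamma$ and no other couplings. Its energy is bounded below exactly when $\gamma\ge-1/16$. The dispersion is $\omega(k)=2[\sum_na_n\sin^2(nk/2)]^{1/2}$, the group velocity is $v=\omega'$, and the sound speed is $c=v(0+)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(dk)$ on the Brillouin zone. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants, and $\simeq$ means that the ratio tends to one.

A collision $(k_1,k_2;k_3,k_4)$ consists of nonzero wave numbers with $k_4=k_1+k_2-k_3$ and $\Omega\equiv\omega_1+\omega_2-\omega_3-\omega_4=0$. Trivial collisions, with $k_3=k_1$ or $k_2$, are discarded. If mode $k$ has energy $T(1+f)$, the linearized equation is $\partial_tf+v\partial_xf=-\mathcal Lf$. Here $(f,\mathcal Lf)=E(\omega f)$, with

$$E(\psi)=\int|\Delta\psi|^2d\Lambda,\qquad \Delta\psi=\psi_1+\psi_2-\psi_3-\psi_4,$$

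$$d\Lambda=\frac g4\,m^2\,\delta(\Omega)\,dk_1dk_2dk_3,\qquad m=\sum_nb_n\prod_{j=1}^4\frac{2\sin(nk_j/2)}{\omega_j},\qquad g=\frac{9T^2}{16\pi}.\tag{2}$$

The delta function denotes the measure $dS/|\nabla\Omega|$ on the regular part of the resonance surface. With two wave numbers as coordinates, its density is the inverse absolute velocity difference of the other two.

The dispersions below are analytic away from zero. The set where three velocities coincide is then a countable union of curves, so each $k_j$ has an absolutely continuous distribution under $\Lambda$. By Fatou's lemma the form is closed on $\mathcal D=\{f\in L^2:E(\omega f)<\infty\}$, and it defines $\mathcal L$. By convention $e^{-t\mathcal L}$ vanishes on any vector orthogonal to $\mathcal D$. As a check, $a_1=1/4$ and $b_1=\beta$ give $gm^2=(12\beta T)^2/\pi$, the normalization of Ref. [5].

We study the current correlation and the temperature response,

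$$C(t)=\frac{(v,e^{-t\mathcal L}v)}{2\pi},\qquad \Theta(\lambda,\xi)=\frac{(1,f)}{2\pi},\quad\text{where }(\lambda+i\xi v+\mathcal L)f=1.\tag{3}$$

Reflection symmetry makes $\Theta$ real and even in $\xi$. A ring of length $L$ that is heated and cooled at a rate $\cos\xi x$, with $\xi=2\pi/L$, has the steady-state conductivity $\kappa(L)=1/[\xi^2\Theta(0,\xi)]$.

Our first result concerns the NNN chain. *For every $\gamma>-1/16$,*

$$C(t)\simeq\frac{c^2}{\pi}\Gamma(\tfrac85)\,(wt)^{-3/5},\qquad \kappa(L)\simeq\frac{3c}{10}\sin\frac{3\pi}{10}\tan\frac{3\pi}{10}\,\Big(\frac cw\Big)^{3/5}\Big(\frac{L}{2\pi}\Big)^{2/5},\tag{4}$$

*where $c=\sqrt{1+4\gamma}$ and, with $B$ the Euler beta function,*

$$w=\frac{3B(\frac13,\frac13)}{2^{7/3}\pi}\,T^2\,\frac{(1+16\gamma)^{4/3}}{(1+4\gamma)^{17/6}}.\tag{5}$$

*At $\gamma=-1/16$ one has $C(t)\asymp t^{-1/2}$ and $\kappa(L)\asymp L^{1/2}$.* Inside the stable range, therefore, $\gamma$ changes the leading term of $\kappa$ only by the factor $(1+4\gamma)^{5/2}(1+16\gamma)^{-4/5}$.

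Our second result shows where the exponent does vary. *Every finite-range chain with $a_n,b_n\ge0$ and $a_1,b_1>0$ has $\alpha=2/5$. For power-law couplings $\alpha$ is as follows.*

| Couplings | $3<s<4$ | $4<s<5$ | $s>5$ |
|---|---|---|---|
| $a_n=b_n=n^{-s}$ | finite | $(2s-8)/(3s-10)$ | $2/5$ |
| $a_n=\delta_{n1}$, $b_n=n^{-s}$ | finite | $(2s-8)/(2s-5)$ | $2/5$ |
| $a_n=n^{-s}$, $b_n=\delta_{n1}$ | $1/2$ | $2/s$ | $2/5$ |

An entry $\alpha$ means that $C(t)\asymp t^{\alpha-1}$ and $\kappa\asymp L^\alpha$. "Finite" means that $\int_0^\infty C\,dt<\infty$. The first row realizes every exponent in $(0,2/5)$.

Both results come from one criterion. It uses two assumptions.

**(A)** On $(0,2\pi)$, $\omega$ is positive and analytic, and $|v|<c<\infty$. For nonzero $k,k'$ one has $\omega(k+k')<\omega(k)+\omega(k')$. As $k\downarrow0$, $-\omega''\simeq a\nu(\nu-1)k^{\nu-2}$ for some $a>0$ and $\nu>1$.

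**(B)** $\sum n^2|b_n|<\infty$, and $\sum n^2b_n\sin^2(nq/2)\neq0$ for $0<q<2\pi$.

The subadditivity in (A) forbids $1\leftrightarrow3$ processes, so Eq. (2) contains all four-phonon scattering.

To state the criterion, consider collisions of four long waves. If all four have the same sign, strict concavity makes the collision trivial. If two have each sign, then both moduli grow or both shrink in the collision, which violates $\Omega=0$. Up to reflection and relabeling, the only possibility is

$$(z,-R;-x,-y),\qquad R=x+y+z,\qquad x,y,z>0.\tag{6}$$

We call $z$ the lone phonon and the other three its partners. Put $x=ru$, $y=r(1-u)$ and $d(u)=1-u^\nu-(1-u)^\nu\asymp u(1-u)$. Energy conservation reads

$$\omega(z)+\omega(r+z)-\omega(r)=-\int_0^x\!\!\int_0^y\omega''(t+t')\,dt'dt,$$

and it has exactly one small solution $z(r,u)$. Differentiation gives

$$[v(z)+v(R)]\,\partial_rz=u[v(x)-v(r)]+(1-u)[v(y)-v(r)]+[v(r)-v(R)].$$

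Write each bracket on the right as an integral of $-\omega''$. The first two terms give $a\nu r^{\nu-1}d(u)[1+o(1)]$, and the last is $O(zr^{\nu-2})$. Hence, uniformly in $u$ as $r\to0$,

$$z\simeq\frac{a}{2c}\,d(u)\,r^\nu,\qquad \partial_rz\simeq\frac{\nu z}{r}.\tag{7}$$

The criterion is the following. *Assume (A) and (B), and let $|m|\lesssim r^\ell$ on the collisions (6), with $\ell>-1$. Put*

$$\sigma_*=1+\frac{2+2\ell}{\nu},\qquad\sigma=\min(\sigma_*,2),\qquad\alpha=1-\frac1\sigma.$$

*In the regular case $\sigma_*>2$, one has $C\asymp t^{-1/2}$ and $\kappa\asymp L^{1/2}$. In the singular case $\sigma_*<2$, suppose also that $|m|/r^\ell\to M(u)>0$ for each $u$ as $r\to0$. Then, as $t\to\infty$ and $\xi\downarrow0$ with any fixed $\lambda_0\ge0$,*

$$C(t)\simeq\frac{c^2}{\pi}\Gamma\Big(1+\frac1\sigma\Big)(wt)^{-1/\sigma},\qquad\Theta(\lambda_0\xi^{2-\alpha},\xi)\simeq\frac{\xi^{\alpha-2}}{\lambda_0+K},\tag{8}$$

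*where*

$$w=\frac{gc}{2\nu}\Big(\frac{2c}{a}\Big)^{\sigma-1}\int_0^1M(u)^2d(u)^{1-\sigma}du,\qquad K=\frac{c}{2\sigma}\Big(\frac cw\Big)^{1/\sigma}\sin\frac{\pi}{2\sigma}\tan\frac{\pi}{2\sigma}.\tag{9}$$

The second relation in (8) is the Laplace-Fourier form of a fractional heat equation of order $2-\alpha$. At $\lambda_0=0$ it gives $\kappa\simeq K(L/2\pi)^\alpha$.

We first check that the stated chains meet these conditions. Let $a_n\ge0$ and $a_1>0$. The Cauchy-Schwarz inequality gives $v^2\le\sum n^2a_n\cos^2(nk/2)<c^2$. Strict subadditivity follows from Minkowski's inequality and the subadditivity of $|\sin(nk/2)|$, which is strict for $n=1$. Likewise, the sum in (B) is positive if $b_n\ge0$ and $b_1>0$.

For the NNN chain with $-1/16\le\gamma<0$, put $S=\sin(k/2)$. Then $\omega^2/4c^2=S^2+bS^4$ with $0<b\le1/3$, while $(k/2)^2=S^2+S^4/3+\cdots$ has positive coefficients. So $\omega$ increases and $\omega/k$ strictly decreases on $(0,\pi]$, which implies both inequalities in (A). The sum in (B) equals $\sin^2(q/2)[1+16\gamma\cos^2(q/2)]>0$.

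The NNN vertex is

$$m=\Big[1+16\gamma\prod_j\cos\frac{k_j}2\Big]\prod_j\frac{2\sin(k_j/2)}{\omega_j}.$$

For $\gamma>-1/16$ we have $\nu=3$, $a=(1+16\gamma)/24c$, $\ell=0$ and $M=(1+16\gamma)/c^4$. Since $d=3u(1-u)$, Eqs. (8) and (9) reduce to (4) and (5). At $\gamma=-1/16$ we have $\omega^2=c^2(k^2-k^6/90+\cdots)$. Then $\nu=5$, $\ell=2$ and $\sigma_*=11/5$, which is the regular case.

For the other chains, Taylor expansion gives $\nu=3$ whenever $\sum n^4a_n<\infty$. It gives $\ell=0$ and $M=\sum n^4b_n/c^4$ whenever the latter sum converges. For $3<s<5$ with $s\ne4$, we use the polylogarithm expansion [10]

$$P(k)\equiv\sum_nn^{-s}\cos nk=\zeta(s)-\tfrac12\zeta(s-2)k^2+c_sk^{s-1}+O(k^4),\qquad c_s=\Gamma(1-s)\sin\frac{\pi s}{2}>0.$$

The remainder is analytic at zero, and $P$ is analytic on $(0,2\pi)$ for every $s>3$. Thus $a_n=n^{-s}$ gives $\nu=s-2$ and $a=c_s/c$. If $b_n=n^{-s}$, the sine product on (6) is twice a third difference of $P$:

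$$|m|\prod_j\omega_j=2\int_0^x\!\!\int_0^y\!\!\int_0^zP'''(t_1+t_2+t_3)\,dt_3dt_2dt_1.$$

Therefore $|m|\asymp r^{s-5}$ uniformly in $u$, and

$$\ell=s-5,\qquad M(u)=\frac{2c_s(s-1)}{c^4}\,\frac{1-u^{s-2}-(1-u)^{s-2}}{u(1-u)}.$$

This yields every numerical entry of the table. The two finite entries are treated at the end.

We now prove the criterion. The first step is a gap inequality that uses only (A) and (B). With $\psi^\perp$ the component of $\psi\in L^2$ orthogonal to $1$ and $\omega$, we claim that

$$\|\psi^\perp\|^2\lesssim E(\psi).\tag{10}$$

It suffices to use collisions in which a long wave is reflected by a phonon $q$,

$$(x,q;-y,q'),\qquad q'=q+x+y,\qquad x,y>0.\tag{11}$$

For $q$ in a compact subset of $(0,2\pi)$ and small $x$, the implicit function theorem gives $y(x,q)$. This function is smooth for $x>0$ and $C^1$ up to $x=0$, where $y=0$ and $\partial_xy=[c-v(q)]/[c+v(q)]>0$. By (B), $m$ has a nonzero limit as $x\to0$, uniformly in $q$. So $d\Lambda\asymp dx\,dq$ on this sheet.

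Choose an interval of $q$ near $2\pi$ on which $\partial_xy\ge100$ for small $x$. Take the $L^2(dx\,dq)$ norm of $\psi(x)=\Delta\psi+\psi(-y)+\psi(q')-\psi(q)$. For small $x_0$ this gives

$$\|\psi\|_{L^2(0,x_0)}\le O(1)E(\psi)^{1/2}+\big[\tfrac1{10}+O(x_0^{1/2})\big]\|\psi\|,$$

and the same bound holds on $(-x_0,0)$. Fix $x_0$ so that the bracket is at most $1/4$.

On $J=[x_0,2\pi-x_0]$ define

$$(A\psi)(q)=\int\chi(x)\,[\psi(-y)+\psi(q')-\psi(x)]\,dx,$$

where $\chi$ is a smooth probability density supported at sufficiently small positive $x$. Since $\partial_xy>0$ and $\partial_xq'>0$, a change of variables shows that $A$ has a smooth kernel. In particular $A$ is compact. Also $\|\psi-A\psi\|_{L^2(J)}\lesssim E(\psi)^{1/2}$. Adding the three intervals, we obtain

$$\|\psi\|\lesssim E(\psi)^{1/2}+\|A\psi\|_{L^2(J)}.$$

If (10) failed, there would be unit vectors $\psi_n\perp1,\omega$ with $E(\psi_n)\to0$. The last inequality would make a subsequence converge. Its limit would be a unit vector $\psi\perp1,\omega$ with $E(\psi)=0$.

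No such vector exists. To see this, we may take $\psi$ real. It equals $A\psi$ on every $J$, so it is smooth on $(0,2\pi)$. Since $\Delta\psi$ vanishes on the sheet (11), Lagrange multipliers for the two conservation laws show that the four points $(v(k_j),\psi'(k_j))$ are collinear.

Let $x\to0$ at a point $q$ with $v'(q)\neq0$. The common line tends to the tangent of the curve $(v,\psi')$ at $q$. Hence $\psi'(0\pm)$ exist, and this tangent passes through the two points $(\pm c,\psi'(0\pm))$. These points do not depend on $q$, and the zeros of $v'$ are isolated. So $\psi=A_0+A_1k+A_2\omega$ on $(0,2\pi)$. On (11) this gives $\Delta\psi=-2\pi A_1$, so $A_1=0$. This proves (10).

The second step sharpens (10) near $k=0$. Let $\rho(k)=wc^{-2}|k|^{\sigma-2}$, taking $w=1$ in the regular case, and let $\|\psi\|_\rho^2=\int\rho|\psi|^2dk$. For small $\delta$, let $S_\delta$ consist of the collisions (6) with $r<\delta$, together with their reflections and relabelings. We need three estimates on $\Lambda$.

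(i) *The lone phonon.* It can occupy four positions, so its density on $S_\delta$ is

$$W(\pm z)=g\int_{r(z,u)<\delta}\frac{m^2\,r\,du}{[v(z)+v(R)]\,\partial_rz}.$$

By (7), the integrand is $\lesssim z^{\sigma_*-2}d(u)^{1-\sigma_*}$, and $d(u)\gtrsim z$ on the domain. In the singular case, dominated convergence gives $W\simeq\rho$ as $z\to0$ for each fixed $\delta$. In the regular case $W$ is bounded.

(ii) *The partners.* On $S_\delta$ we have $d\Lambda\lesssim r^{2\ell}dx\,dy\asymp r^{2\ell}dx\,dR$. So the density of each partner at $\pm k$, for $0<k<2\delta$, is $\lesssim\int_k^{2\delta}r^{2\ell}dr+k^{2\ell+1}$. In the regular case $2\ell>-1$, and this is bounded. In the singular case it is $\lesssim\delta^\tau\rho(k)$ uniformly in $\delta$, where

$$\tau=2\ell+3-\sigma=(2+2\ell)(1-1/\nu)>0.$$

(iii) *All other collisions.* Outside $S_\delta$, each wave number has a bounded density near zero. Indeed, such a collision has $\max_j|k_j|\ge\delta/2$. If $k_1\to0$, strict subadditivity and compactness force an outgoing wave number, say $k_3$, to tend to zero too. Then $k_2$ and $k_4$ stay away from zero, so $m$ is bounded by (B). Moreover $v_3-v_4$ is bounded away from zero and has the sign of $k_3$. Each pair $(k_1,k_2)$ therefore admits at most two such $k_3$, each with bounded weight.

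We claim that, in both cases and for $\|\psi\|_\rho<\infty$,

$$\|\psi^\perp\|_\rho^2\lesssim E(\psi),\qquad E(\psi)\lesssim\|\psi\|_\rho^2\quad\text{if $\psi$ is supported near }0.\tag{12}$$

In the singular case we also claim that for each $\eta>0$ there is a $k_0>0$ such that

$$E(\psi)\ge(1-\eta)\int_{|k|<k_0}\rho|\psi^\perp|^2,\qquad E(\psi)\le(1+\eta)\|\psi\|_\rho^2\quad\text{if $\psi$ is supported in }|k|<k_0.\tag{13}$$

In the regular case $\rho$ is constant, and (12) follows from (10) and (i)–(iii). In the singular case, let $E_\delta$ be the contribution of $S_\delta$ to $E$. The triangle inequality and (ii) give

$$\Big|E_\delta(\psi)^{1/2}-\Big(\int W|\psi|^2\Big)^{1/2}\Big|\lesssim\delta^{\tau/2}\|\psi\|_\rho.\tag{14}$$

Both upper bounds follow from (14), (i) and (iii), because $\rho\to\infty$ at zero. Estimate (i) also gives $\|\psi\|_\rho\le2(\int W|\psi|^2)^{1/2}+O_\delta(1)\|\psi\|$. Apply this to $\psi^\perp$, absorb the right side of (14) for small $\delta$, and use (10). This proves the lower bound in (12). The right side of (14) for $\psi^\perp$ is then $\lesssim\delta^{\tau/2}E(\psi)^{1/2}$. Taking first $\delta$ and then $k_0$ small proves the lower bound in (13).

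The current correlation now follows from the variational formula

$$\hat C(\lambda)\equiv\int_0^\infty e^{-\lambda t}C(t)\,dt=\frac1{2\pi}\sup_{f\in\mathcal D}\big[2(v,f)-\lambda\|f\|^2-E(\omega f)\big].\tag{15}$$

By symmetry we may take $f$ real and odd, and then $\omega f=(\omega f)^\perp$.

In the singular case, restrict $f$ to $|k|<k_0$ and use (13) to bound $\hat C$ from below. For the opposite bound, a convex combination of (13) and (10) gives

$$E(\omega f)\ge(1-\eta)^2\int_{|k|<k_0}\rho\,\omega^2f^2+\text{const}\cdot\eta\,\|\omega f\|^2.$$

Both problems can be maximized pointwise in $k$, and the region $|k|>k_0$ contributes a bounded amount. Since $\eta$ is arbitrary,

$$\hat C(\lambda)\simeq\frac{c^2}{\pi}\int_0^\infty\frac{dk}{\lambda+wk^\sigma}\qquad(\lambda\downarrow0).$$

The function $C$ is nonnegative and nonincreasing. Karamata's Tauberian theorem for monotone densities [11] therefore gives the first relation in (8).

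In the regular case the same argument with (12) gives $\hat C\asymp\lambda^{-1/2}$. Monotonicity yields $C(t)\lesssim\hat C(1/t)/t\lesssim t^{-1/2}$. The reverse bound follows from $\hat C(\lambda)\le\int_0^tC+C(t)/\lambda$, with $\lambda t$ a small constant.

We turn to the temperature response. Define $\epsilon$ by $w\epsilon^\sigma=c\xi$, and let $\xi$ be small and $0\le\lambda\lesssim\xi\epsilon$. For $F=\xi\epsilon f$, Eq. (3) means

$$\lambda(\phi,F)+i\xi(\phi,vF)+E(\omega\phi,\omega F)=\xi\epsilon\,(\phi,1)\qquad\text{for all }\phi\in\mathcal D,\tag{16}$$

where $E(\cdot,\cdot)$ is the associated sesquilinear form. For $\lambda>0$ the Lax-Milgram theorem gives a unique solution. Write

$$\omega F=\theta\omega+c\epsilon\mu+\psi,\qquad\psi=(\omega F)^\perp,\qquad h_\epsilon(x)=\frac{\psi(\epsilon x)}{\omega(\epsilon x)},\qquad e^2=\frac{E(\omega F)}{\xi\epsilon},$$

with $h_\epsilon=0$ for $|x|>\pi/\epsilon$. By (12), $\int|x|^\sigma|h_\epsilon|^2dx\lesssim e^2$.

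Let $N=\|F\|_{L^2(-\epsilon,\epsilon)}$, and take $\phi=\mathrm{sgn}(k)F\,\mathbf 1_{|k|<\epsilon}$. By (12), $E(\omega\phi)\lesssim\xi N^2$. The imaginary part of (16) then gives $N\lesssim\epsilon^{1/2}(e+\epsilon)$. Comparing $F$ with its decomposition on $\epsilon/2<|k|<\epsilon$, where $1$ and $1/|x|$ are linearly independent, bounds $\theta$ and $\mu$. Splitting the zone at $|k|=\epsilon$, and using that $v$ is odd, we obtain

$$|\theta|+|\mu|\lesssim e+\epsilon,\qquad\|F-\theta\|\lesssim\epsilon^{1/2}(e+\epsilon),\qquad|(v,F)|\lesssim\epsilon(e+\epsilon).\tag{17}$$

The choice $\phi=F$ gives $e^2\le\mathrm{Re}(F,1)\lesssim e+\epsilon$, so $e\lesssim1$. These bounds are uniform as $\lambda\downarrow0$, so a weak limit solves (16) at $\lambda=0$. The same estimates without the source show that this solution is unique.

At $\lambda=0$, the choice $\phi=1$ gives $|(v,F)|=2\pi\epsilon$, and (17) implies $e\gtrsim1$. The choice $\phi=F$ gives $e^2=2\pi\xi\epsilon\,\Theta$. Thus $\Theta(0,\xi)\asymp1/(\xi\epsilon)$, and $\kappa\asymp L^\alpha$ in both cases.

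It remains to find the amplitude in the singular case. Let $X$ be real, bounded and compactly supported, and put $X_\epsilon(k)=X(k/\epsilon)$. Then $\|X_\epsilon\|_\rho^2=O(\epsilon^{\sigma-1})$, and $X_\epsilon-X_\epsilon^\perp=O(\epsilon)$ uniformly. By (13), the form

$$\varphi\mapsto E(\varphi)-(1-\eta)\int_{|k|<k_0}\rho|\varphi^\perp|^2$$

is nonnegative, and its value at $X_\epsilon$ is $[O(\eta)+o(1)]\epsilon^{\sigma-1}$. Apply the Cauchy-Schwarz inequality to this form and use (12). Since $\eta$ is arbitrary,

$$E(X_\epsilon,\psi)=\int\rho X_\epsilon\psi\,dk+o\big(\epsilon^{(\sigma-1)/2}\big)E(\psi)^{1/2}.\tag{18}$$

Take $\lambda=\lambda_0\xi^{2-\alpha}$ and let $\xi\to0$. Along a subsequence, $\theta$ and $\mu$ converge and $h_\epsilon\to h$ weakly in $L^2(|x|^\sigma dx)$. Insert $\phi=c\epsilon X_\epsilon/\omega$ in (16), with $X$ vanishing near zero, and divide by $\xi\epsilon$. By (18), the limit is

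$$|x|^\sigma h+i\,\mathrm{sgn}(x)\,(\theta+\mu/|x|+h)=0.$$

The odd part of $h$ is therefore

$$h_{\rm odd}=-i\,\mathrm{sgn}(x)\Big(\theta+\frac{\mu}{|x|}\Big)\frac{|x|^\sigma}{1+|x|^{2\sigma}}.$$

Two conservation laws fix $\theta$ and $\mu$. That conservation of phonon number lowers the amplitude was first found in Ref. [6]. To use it, take $\phi=c\epsilon\,\mathbf 1_{|k|>x_0\epsilon}/\omega$. Since $E(1,\cdot)=0$ and $\|\phi\|\to0$, Eqs. (16) and (18) give

$$i\int_{|x|>x_0}\frac{h}{x}\,dx=\int_{|x|<x_0}|x|^{\sigma-1}h\,dx.$$

The right side vanishes as $x_0\to0$. To use conservation of energy, take $\phi=1$. The limit of $(v,F)/\epsilon$ is justified by the bound on $N$ for $|x|<1$ and by the weighted bound on $h_\epsilon$ for $|x|>1$. The two laws become

$$\theta I_1+\mu I_2=0,\qquad\frac{\lambda}{\xi\epsilon}\,\theta+\frac c\pi(\theta I_0+\mu I_1)=1,$$

where

$$I_j=\int_0^\infty\frac{x^{\sigma-j}\,dx}{1+x^{2\sigma}}=\frac{\pi}{2\sigma\cos[(j-1)\pi/2\sigma]}.$$

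They determine $\theta$ independently of the subsequence. By (17), $\xi\epsilon\,\Theta\to\theta$. This is the second relation in (8), and the criterion is proved.

The same law holds for heating and cooling in two slabs, which is the geometry of Ref. [7]. For $\xi$ bounded away from zero, the test function used for $N$, now with a fixed small $\epsilon$, gives $\|f\|\lesssim E(\omega f)^{1/2}+1$. Together with $E(\omega f)\lesssim\|f\|$, this gives existence and the bound $|\Theta(0,\xi)|\lesssim1+|\xi|^{\alpha-2}$ for all $\xi\ne0$. Consider any square integrable source $Q(x/L)$ of zero mean. In the singular case, dominated convergence of the Fourier series shows that $L^{\alpha-2}$ times the temperature profile tends to $K^{-1}(-\partial^2)^{\alpha/2-1}Q$ in $L^2$. The flux is proportional to $L$, so the flux divided by the mean gradient between the slabs grows as $L^\alpha$.

We can also test the proposal of Ref. [7] that breathers lower $\alpha$ by scattering phonons. Add to $E$ any closed, nonnegative, reflection symmetric form $E'$ that conserves energy, $E'(\omega)=0$. Suppose that $E'(\psi)\lesssim\|\psi\|^2$ for $\psi$ supported near zero. This means that the extra damping rate is $O(k^2)$, the Rayleigh law expected for localized scatterers that respect translation invariance.

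Inequalities (10), (12) and (13) remain true for $E+E'$. Hence $\alpha$ is unchanged, as is the amplitude of $C(t)$ in (8), at any density of scatterers. If the scattering also conserves phonon number, $E'(1)=0$, then $K$ is unchanged too. Within kinetic theory, scatterers must therefore violate the Rayleigh law to alter the exponent.

Finally we prove the two finite entries of the table. There $3<s<4$ and $|m|\gtrsim R^{s-5}$ on (6). Choose $1<\beta\le\min(5/4,\,9-2s)$. For real odd $\psi=\omega f$ with $f\in\mathcal D$, put

$$\|\psi\|_*^2=\int_0^\delta k^{-\beta}\psi^2dk<\infty,\qquad\bar\psi(R)=\frac1R\int_0^R\psi\,dk.$$

Hardy's inequality gives $\|\bar\psi\|_*\le\|\psi\|_*$. Integration by parts then gives

$$\|\psi-2\bar\psi\|_*^2=\|\psi\|_*^2-2(\beta-1)\|\bar\psi\|_*^2-2\delta^{1-\beta}\bar\psi(\delta)^2\ge\tfrac12\|\psi\|_*^2-O_\delta(1)\|\psi\|^2.\tag{19}$$

Parametrize (6) by $0<x<R<\delta$, and average $\Delta\psi=\psi(x)+\psi(y)+\psi(z)-\psi(R)$ over $x$ at fixed $R$. Since $d\Lambda\gtrsim R^{-\beta-1}dx\,dR$, the $*$-norm of this average is $\lesssim E(\psi)^{1/2}$.

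The map $x\mapsto y$ is a bijection of $(0,R)$ with derivative $-[v(z)+v(x)]/[v(z)+v(y)]=-1+o(1)$ as $\delta\to0$. So $\psi(x)+\psi(y)$ averages to $2\bar\psi(R)$, up to an error of norm $o(1)\|\psi\|_*$. By (7), the squared norm of the average of $\psi(z)$ is at most a constant times

$$\iint_{r<\delta}(z/r)^{\beta-1}z^{-\beta}\psi(z)^2\,du\,dz=o(1)\|\psi\|_*^2.$$

For small $\delta$, Eqs. (19) and (10) now give $\|\psi\|_*^2\lesssim E(\psi)$. Because $\beta>1$,

$$|(v,f)|\lesssim\int\frac{|\psi|}{|k|}\,dk\lesssim\|\psi\|_*+\|\psi\|\lesssim E(\psi)^{1/2}.$$

The supremum in (15) is thus bounded as $\lambda\downarrow0$, and $\int_0^\infty C\,dt<\infty$.

To summarize, the kinetic exponent of the NNN FPU-β chain is $2/5$ throughout the interior of its stable range, and neither the exponent nor the amplitude is singular at $\gamma=1/4$. With power-law couplings, phonon collisions alone produce a continuum of exponents and a regime of finite Green-Kubo conductivity. These statements take the limit of weak anharmonicity before the limit of large size. At fixed temperature, hydrodynamic effects [2] and the thermal renormalization of $\omega$ may take over at the largest scales. The asymptotic exponent of the Hamiltonian chain at $T=2.5$ is not determined here.
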